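# Exact Intermittency Indices from Color Mutation and Branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** The color mutation model of Cao and Hwa produces rising factorial moments in simulation, but no scaling law has been derived for it. We solve the problem for colors that equilibrate between fissions and clusters that contract by random factors. The fission law then follows from the color dynamics and has no adjustable shape. We prove that the moments of every order follow a power law down to a fixed multiple of the mean particle spacing, and we give an explicit equation for the indices. The indices do not depend on the color temperature. With the original mutation moves, the contraction rate is taken to fall as the inverse square root of the cluster multiplicity, and we prove that a constant rate gives no nontrivial index. With moves that exchange color only, a constant rate suffices because SU(3) has rank two. In that case, at infinite color temperature, we also obtain the asymptotic amplitude.

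## 1. Introduction

Forty years have passed since Białas and Peschanski proposed that the factorial moments of particle production grow as a power of the resolution, $F_q\propto\delta^{-\phi_q}$ [1]. A rise is seen in soft hadronic collisions, and the usual string models underestimate it [2,3]. The indices $\phi_q$ can be calculated in random cascades, whose weights are postulated [1], and in perturbative jets [4]. For soft processes, dynamical models are still studied by running event generators [5].

The closest work to ours is the eikonal color mutation branching model (ECOMB) of Cao and Hwa [6]. In it a chain of quarks and antiquarks exchanges color and breaks wherever it becomes neutral. With about ten parameters the model fits the NA22 moments for $q=2,\dots,5$. Self-similarity is inferred from the repeated use of one algorithm. The later studies of the model are also numerical [7]. They do not determine whether the rise is a power law, what its indices are, or which parameters control them.

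Here we answer these questions for two versions of the model in which mutation is fast and contraction is multiplicative. For every integer $q\ge2$, the index is the root in $(0,q-1)$ of

$$\Phi(\phi_q)=\rho\left\langle W^{-(q-1-\phi_q)}-1\right\rangle. \tag{1}$$

The parameter $\rho$ is the rate of contraction relative to fission, and $W$ is the contraction factor. The function $\Phi$ is fixed by the color dynamics:

$$\Phi(p)=\begin{cases}4\sqrt\pi\,\Gamma(p+\tfrac12)/\Gamma(p)&\text{for the moves of [6]},\\[2pt] 2\,[\psi(1+p)-\psi(1)]&\text{for pure color exchange},\end{cases} \tag{2}$$

where $\psi$ is the digamma function. To our knowledge, intermittency indices have not previously been derived from a soft color dynamics.

Several ingredients come from other fields. Splitting rates given by ratios of loop partition functions appear in polymer adsorption [8]. The fission laws that we find belong asymptotically to Aldous's beta-splitting family [9]. The functions (2) are its known Laplace exponents, and the trees of that family have recently been analyzed by Mellin and renewal methods [10]. Equation (1) has the form of the partition-function condition for self-similar measures [11]. Those results do not give the moments of our system. It has finitely many particles, its fission law is only asymptotically scale invariant, its total fission rate is unbounded relative to the contraction rate, and neighboring clusters touch when they are born.

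Section 2 reviews ECOMB. In Sec. 3 we define the two versions and derive their fission laws. The evolution equation for the moments is studied in Sec. 4. The scaling theorems are proved in Sec. 5, and the last section discusses their scope.

## 2. A Review of the Color Mutation Model

An event begins with $n$ quarks and $n$ antiquarks, ordered in rapidity. The distribution of $n$ comes from the eikonal formalism. We hold $n$ fixed until Sec. 5A.

Assign the unit vectors $e_r,e_g,e_b$ of $\mathbb Z^3$ to the quark colors and their negatives to the antiquarks. Let $Q_i$ be the sum over the first $i$ partons of a cluster. Its projection on the $(I_3,Y)$ plane is the color charge $\vec C_i$ seen by link $i$. The sum of its components is three times the baryon number. The energy of the cluster is

$$E=\sum_i|\vec C_i|^2 .$$

A mutation interchanges two neighbors or, if they form a neutral pair, replaces them by any of the six ordered neutral pairs. The outcome is drawn with weight $e^{-\beta E}$.

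A cluster breaks at a link that carries no color. Since only mesons are allowed in the final state, each daughter must also have zero baryon number. The fission condition is therefore $Q_i=0$, and we call such a link *neutral*. Between fissions the links fluctuate in length, with a net contraction about the center of the cluster. A cluster consisting of one pair is a hadron.

We scale the initial rapidity range to $[0,1]$. Let $N$ be the number of hadrons in $[y,y+\delta]$. We use the horizontally normalized moments, averaged over the position of the bin:

$$F_q(\delta)=(\langle n\rangle\delta)^{-q}\int dy\,\langle N(N-1)\cdots(N-q+1)\rangle. \tag{3}$$

At fixed $n$ this is

$$F_q(\delta)=\delta^{1-q}S_n(\delta),\qquad S_n(\delta)=n^{-q}\Big\langle\sum(1-D/\delta)_+\Big\rangle. \tag{4}$$

The sum runs over ordered $q$-tuples of distinct hadrons, $D$ is the rapidity span of the tuple, and $t_+=\max(t,0)$. Clearly $0\le S_n\le1$, and $S_n=0$ for $n<q$.

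## 3. Incorporation of Color Equilibrium

### A. Two versions of the color dynamics

*Version A* keeps the moves and the fission condition of [6]. Each cluster is tested at Poisson rate $\epsilon$, and all links found neutral break at once.

*Version B* exchanges color without moving the partons. Quarks and antiquarks alternate along the chain, as they would if each gluon were converted into an adjacent pair. Successive quarks may exchange colors, as may successive antiquarks, and an adjacent neutral pair may change its color. Outcomes again have weight $e^{-\beta E}$. A link breaks at rate $\epsilon$ while it is neutral.

Both sets of moves satisfy detailed balance. They also connect all allowed configurations, since one can bring each color next to its anticolor and then turn every pair into $r\bar r$. The equilibrium weight is therefore $e^{-\beta E}$.

We define both versions in the limit of fast mutation, so that fission probabilities are equilibrium averages. For version A this means that many sweeps are made between tests.

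Throughout, $\beta\ge0$ and $\beta n^2\le b$, where $b$ is arbitrary but fixed. The value $\beta=0.0015$ fitted in [6] has $\beta n^2<1$ for up to 50 partons. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $q$, $b$ and the contraction parameters, but not on multiplicities or on $\delta$.

### B. The fission law

Consider a cluster of $m$ pairs, with $2\le m\le n$. For $1\le k<m$ write $x=k/m$ and $j=\min(k,m-k)$. We first set $\beta=0$.

Let $u_m$ be the probability that an unconstrained sequence of $2m$ partons has total charge $Q=0$, with $u_0=1$. In version A this is the return probability of the simple walk in dimension $d=3$. In version B the $m$ pairs make independent symmetric steps $e_c-e_{c'}$ in a lattice of dimension $d=2$. The local central limit theorem [12] gives

$$u_m=\kappa_d\,m^{-d/2}\,[1+O(1/m)],\qquad \kappa_2=\frac{3\sqrt3}{4\pi},\quad \kappa_3=\frac{\kappa_2}{\sqrt\pi}. \tag{5}$$

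For $d=3$ the sum $G=\sum_{m\ge0}u_m$ is finite. We measure rates in the units

$$r_m=\epsilon\kappa_3G^{-1}m^{-1/2}\quad\text{(A)},\qquad r_m=\epsilon\kappa_2\quad\text{(B)}. \tag{6}$$

Let $r_mw_{m,k}$ be the rate at which link $2k$ breaks. Let $2r_mv_{m,k}$ be the mean rate at which daughters of $k$ pairs are produced. Since the number of pairs is conserved, the total fission rate is $r_m\bar v_m$, where $\bar v_m=\sum_k2x\,v_{m,k}$.

**Lemma 1.** In both versions

$$v_{m,k}=\frac{1+O(j^{-1/2})+O(\beta m^2)}{m\,[x(1-x)]^{d/2}}. \tag{7}$$

Both $v_{m,k}$ and $w_{m,k}$ lie between constant multiples of $m^{-1}[x(1-x)]^{-d/2}$.

*Proof.* At $\beta=0$ we have $r_mw_{m,k}=\epsilon u_ku_{m-k}/u_m$. In version B, $v=w$, and (5) gives the result.

In version A a daughter is a stretch of the walk between successive returns to the origin. If $\tilde u_k$ is the probability of a first return after $2k$ steps, then

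$$2r_mv_{m,k}=\frac{\epsilon\,\tilde u_k}{u_m}\sum_{i=0}^{m-k}u_i\,u_{m-k-i}. \tag{8}$$

Splitting the sum at its midpoint and using (5), we find $\sum_{i=0}^lu_iu_{l-i}=2Gu_l[1+O(l^{-1/2})]$.

The generating functions satisfy the renewal relation $1-\tilde u(z)=1/u(z)$, so $\tilde u'=u'(1-\tilde u)^2$. Hence

$$k\tilde u_k=\sum_{i<k}s_i\,(k-i)u_{k-i},$$

where the $s_i$ are the coefficients of $(1-\tilde u)^2$. They sum to $G^{-2}$, and $|s_i|\le C(1+i)^{-3/2}$ because $\tilde u_i\le u_i$.

For $i\le k/2$ we have $(k-i)u_{k-i}=ku_k+O((1+i)k^{-3/2})$. The terms with $i>k/2$ contribute $O(1/k)$. It follows that $\tilde u_k=G^{-2}u_k[1+O(k^{-1/2})]$, and (8) gives (7). The two-sided bounds follow because all the factors are positive.

Now let $\beta>0$. The energy is additive across neutral links. Each $u_l$ or $\tilde u_l$ above is therefore multiplied by the mean of $e^{-\beta E}$ over the corresponding paths.

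On a uniformly chosen closed path the steps are exchangeable and sum to zero (in version B, take the steps made by pairs). They are thus negatively correlated, which gives $\langle|\vec C_i|^2\rangle\le Ci$ and $\langle E\rangle\le Cl^2$. For first-return paths the bound increases at most by the factor $u_l/\tilde u_l\le C$. By Jensen's inequality, every multiplier lies between $e^{-C\beta m^2}$ and 1. ∎

We shall use two consequences:

$$\sum_k(v_{m,k}+w_{m,k})\,x(1-x)\le C, \tag{9}$$

$$\sum_{k\ge m/2}v_{m,k}\big(1-e^{-a(1-x)}\big)\ge c\ln(1+a/3)\qquad(0\le a\le m). \tag{10}$$

The first is immediate. For the second, put $i=m-k$ and use $v_{m,k}\ge c/i$ and $1-e^{-t}\ge t/(1+t)$. The $i$th term is then at least $c\int_{i-1}^i a\,dt/(m+at)$, and $i$ runs up to $\lfloor m/2\rfloor\ge m/3$.

### C. Contraction

The initial interval is divided into $n$ cells by $n-1$ independent uniform points. Each cell holds two consecutive partons, and a cluster occupies the union of its cells.

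At rate $\rho r_m$, with $\rho>0$, a cluster of $m\ge2$ pairs shrinks about its midpoint by an independent factor $W\in(0,1)$. The law of $W$ is arbitrary except that $\langle W^{1-q}\rangle<\infty$. At the end, each hadron is placed uniformly in its cell.

In version B the contraction rate is the same for all clusters. In version A it is proportional to $m^{-1/2}$, and Sec. 5C shows what happens if it is made constant.

## 4. Evolution of the Moments

### A. Separation of the daughters

Two daughters touch when they are born, so their hadrons can share a bin. The following lemma limits this effect in every event.

**Lemma 2.** Suppose that a row of adjacent clusters fills $[0,\ell]$ at some instant. Let $Y(t)$ be the final position of the point that is then at $t$. Then $Y(t)\ge t/2$ and $\ell-Y(t)\ge(\ell-t)/2$.

*Proof.* At any later time, the map $Y$ from these initial positions to the current ones is increasing, and it is affine on each cluster. A contraction moves the left half of a cluster to the right, and the right half symmetrically to the left. It therefore cannot decrease $\int_0^tY(t')\,dt'$, for any $t$. Hence

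$$tY(t)\ge\int_0^tY(t')\,dt'\ge t^2/2 .$$

The second bound follows by reflection. ∎

### B. The evolution equation

Scale a cluster of $m$ pairs to unit width. A daughter of $k$ pairs has a width $X$ with the beta distribution of parameters $(k,m-k)$. Its own cells, rescaled, are again uniform spacings and are independent of $X$. For $k\ge q$ and $0\le s\le q-1$,

$$\langle X^{-s}\rangle=\prod_{i=k}^{m-1}\frac{i}{i-s}=x^{-s}\Big[1+O\Big(\frac{1-x}{k}\Big)\Big]. \tag{11}$$

The estimate follows by comparing each factor with $(1+1/i)^s$.

Conditioning on the first fission or contraction gives

$$(LS)_m(\delta)=-g_m(\delta), \tag{12}$$

where

$$(Lf)_m(\delta)=\sum_{k=q}^{m-1}2x^qv_{m,k}\langle f_k(\delta/X)\rangle-\bar v_mf_m(\delta)+\rho\langle f_m(\delta/W)-f_m(\delta)\rangle .$$

The source $g_m\ge0$ is the contribution of the tuples that are divided by the first fission. We now show that

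$$g_m(\delta)\le C\big[\min(\delta,1)^{q-1}+m^{1-q}\big]. \tag{13}$$

A divided tuple straddles some broken link $2k$. It contributes only if all its members end within $\delta$ of the break. Let $N_k$ be the number of hadrons that do so.

By Lemma 2, $N_k$ is at most 2 plus the number of other cell boundaries within $2\delta$ of the break at the moment of fission. On either side, that number is stochastically bounded by a binomial variable with $m-1$ trials and probability $\min(2\delta,1)$. Thus $\langle N_k^{q-1}\rangle\le C[1+m\min(\delta,1)]^{q-1}$, whichever other links break.

One member of the tuple lies on the side with $j$ pairs, so there are at most $qjN_k^{q-1}$ such tuples. Multiplying by $m^{-q}w_{m,k}$ and summing with the help of (9) gives (13).

**Lemma 3.** Let $f_m(\delta)$ be bounded below for $q\le m\le n$ and $\delta>0$. If at every point either $f\ge0$ or $Lf\le0$, then $f\ge0$ everywhere.

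*Proof.* Otherwise take the smallest $m$ for which $\inf_\delta f_m=-a<0$. Wherever $f_m<0$, the inequality $Lf\le0$ gives $(\bar v_m+\rho)f_m\ge-\rho a$. Taking the infimum contradicts $\bar v_m>0$. ∎

### C. Approximate power solutions

Define

$$\Phi(p)=\int_0^1\frac{2x(1-x^p)}{[x(1-x)]^{d/2}}\,dx,\qquad \Lambda(s)=\rho\langle W^{-s}-1\rangle. \tag{14}$$

The standard beta and digamma integrals give (2). Both functions vanish at zero and are strictly increasing. There is therefore a unique pair of positive numbers $\phi=\phi_q$ and $\tau$ with

$$\phi+\tau=q-1,\qquad \Phi(\phi)=\Lambda(\tau). \tag{15}$$

This is Eq. (1). The power $\delta^\tau$ would solve $Lf=0$ if the dynamics were exactly scale invariant. Finite multiplicity spoils this for small clusters, and the energy spoils it for large ones. Both effects can be absorbed in bounded factors.

**Lemma 4.** There are constants $B$ and $m_0$ such that, with $H_m=B(m/n)^2-m^{-1/4}$,

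$$L\big(e^{H}\delta^\tau\big)\le0\le L\big(e^{-H}\delta^\tau\big)\qquad\text{for } m_0\le m\le n. \tag{16}$$

*Proof.* Put $e_m=\delta^{-\tau}(L\delta^\tau)_m$. By (11) and Lemma 1,

$$e_m=\Lambda(\tau)-\sum_{k=1}^{m-1}2x(1-x^\phi)v_{m,k}+O(m^{-1/2}).$$

The integrand of $\Phi(\phi)$ is $O([x(1-x)]^{-1/2})$, and its derivative is $O([x(1-x)]^{-3/2})$. By (7), the sum is therefore $\Phi(\phi)+O(m^{-1/2}\ln m)+O(\beta m^2)$. With $t=(m/n)^2$, Eq. (15) gives

$$|e_m|\le C(m^{-1/3}+t). \tag{17}$$

Next,

$$\frac{L(e^{\pm H}\delta^\tau)_m}{e^{\pm H_m}\delta^\tau}=e_m+\sum_{k\ge q}2x^qv_{m,k}\langle X^{-\tau}\rangle\big(e^{\mp(H_m-H_k)}-1\big).$$

All terms of the sum are negative for the upper sign and positive for the lower sign. Moreover $H_m-H_k\ge a(1-x)$, with $a=Bt+m^{-1/4}/4$.

Take $m_0\ge\max(2q,B+1)$ and keep only $k\ge m/2$. By (10) and the concavity of the logarithm, the modulus of the sum is at least

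$$c\ln(1+a/3)\ge c'\big[t\ln(1+B/3)+m^{-1/4}\big],$$

with $c'$ independent of $B$. This exceeds the bound (17) if we choose first $B$ and then $m_0$ large enough. ∎

## 5. Results

### A. The power law at finite multiplicity

**Theorem 1.** In either version, for every integer $q\ge2$ and every $b$, there are positive constants $c,C,K$ such that

$$c\,\delta^{-\phi_q}\le F_q(\delta)\le C\,\delta^{-\phi_q}\qquad\text{for } K/n\le\delta\le1, \tag{18}$$

for all $n$ and $\beta$ with $\beta n^2\le b$. The index is given by (1) and (2).

*Proof of the upper bound.* Let $\theta=\min(\phi,\tau)$ and $\chi(\delta)=(1+\delta^\theta)^{-1}$. Define

$$U_m(\delta)=e^{H_m}\delta^\tau\chi(\delta)+m^{-\tau}.$$

Every transition in $L$ increases the argument $\delta$ and so lowers $\chi$. For a contraction,

$$\chi(\delta)-\chi(\delta/W)\ge\frac{(1-W^\theta)\,\delta^\theta}{(1+\delta^\theta)^2}.$$

Also,

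$$Lm^{-\tau}\le-m^{-\tau}\sum_k2x(1-x^\phi)v_{m,k}\le-c\,m^{-\tau}.$$

Together with Lemma 4 and $\theta\le\tau$, these inequalities give

$$LU\le-c\big[\min(\delta,1)^{\tau+\theta}+m^{-\tau}\big]\qquad(m\ge m_0). \tag{19}$$

Since $\tau+\theta\le q-1$, Eqs. (12), (13) and (19) imply $L(CU-S)\le0$ for $m\ge m_0$ and large $C$. For $m<m_0$ we have $CU\ge1\ge S$. Lemma 3 then yields, for all $\delta>0$,

$$S_n(\delta)\le C(\delta^\tau+n^{-\tau}). \tag{20}$$

*Proof of the lower bound.* For $R\ge4$ let

$$f^0_m(\delta)=e^{-H_m}\min(\delta,R)^\tau=e^{-H_m}\big[\delta^\tau-(\delta^\tau-R^\tau)_+\big].$$

Put $s=\tau+\theta$. The function $(t^\tau-R^\tau)_+$ is at most $R^{-\theta}t^s$ and vanishes for $t\le R$. For $m\ge m_0$ and $\delta\le2$, Lemma 4 therefore gives

$$Lf^0\ge-CR^{-\theta}\delta^s\Big[\sum_{k\ge q}x^qv_{m,k}\langle X^{-s}\mathbf 1_{X<1/2}\rangle+\rho\langle W^{-s}\rangle\Big].$$

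By (11),

$$\langle X^{-s}\mathbf 1_{X<1/2}\rangle\le C\langle X^{-s}-1\rangle\le Cx^{-s}(1-x).$$

Since $q-s\ge1$, the bracket is bounded, by (9).

Now set

$$f=f^0-C_1R^{-\theta}U-C_2m^{-\tau}.$$

By (19), we can choose $C_1$ independently of $R$ so that $Lf\ge0$ for $m\ge m_0$ and $\delta\le2$. Choose $C_2>0$, depending on $R$, so that $f\le0$ for $m<m_0$.

For $\delta>2$ every tuple has $D/\delta<1/2$, so $S_m\ge q!/(2q^q)$ for $m\ge q$. As $f$ is bounded above, $C_3S\ge f$ in that region for some $C_3$. Since $LS\le0$, Lemma 3 applies to $C_3S-f$. For $\delta\le1$ it gives

$$C_3S_n(\delta)\ge\big(e^{-B}-C_1e^BR^{-\theta}\big)\delta^\tau-(C_1+C_2)\,n^{-\tau}.$$

Fix $R$ so that the first coefficient is positive, and then take $K$ large. With (4) and (20), this proves (18). ∎

The same index is obtained with a fixed grid of bins. Let $T$ be the sum over bins of $\langle N\cdots(N-q+1)\rangle$. Then $T\le2n^qS_n(2\delta)$. Conversely, every window is covered by two bins, which gives $n^qS_n(\delta)\le C(T+n)$. The last term is negligible when $n\delta$ is large.

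The eikonal average also leaves the index unchanged. Let $n$ have any distribution with a finite $q$th moment and with $\beta n^2\le b$, a condition that is empty at $\beta=0$. Then

$$c\,\frac{\langle n^q\rangle}{\langle n\rangle^q}\,\delta^{-\phi_q}\le F_q(\delta)\le C\,\frac{\langle n^q\rangle}{\langle n\rangle^q}\,\delta^{-\phi_q}\qquad\Big(\frac{2K}{\langle n\rangle}\le\delta\le1\Big). \tag{21}$$

The upper bound follows from (20) and $\langle n^{q-\tau}\rangle\le\langle n^q\rangle\langle n\rangle^{-\tau}$. The lower bound holds because events with $n\ge\langle n\rangle/2$ carry at least the fraction $1-2^{-q}$ of $\langle n^q\rangle$.

### B. The amplitude

The bounds (18) leave room for oscillations in $\ln\delta$, which one might expect when $W$ takes a single value. In version B at $\beta=0$ we can exclude them asymptotically.

**Theorem 2.** In version B with $\beta=0$, the limit $n\to\infty$ exists at each $\delta$. For some $A_q>0$ and $\omega>0$,

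$$\lim_{n\to\infty}F_q(\delta)=A_q\,\delta^{-\phi_q}\,[1+O(\delta^\omega)]\qquad(\delta\to0). \tag{22}$$

The proof has three parts.

*(1) Existence of the limit.* Let $\mu_m$ be the image of Lebesgue measure under the final map $Y$ of a unit cluster of $m$ pairs. Write $\mu'\oplus_x\mu''$ for $x$ times $\mu'$ rescaled to $[0,x]$, plus $1-x$ times $\mu''$ rescaled to $[x,1]$. If the first event is a fission at link $2k$, then $\mu_m=\mu_k\oplus_X\mu_{m-k}$, with all three ingredients independent.

Consider the moment $M_m=\langle\prod_{i=1}^l\int y^{a_i}d\mu_m\rangle$. Put $a=\sum a_i$ and $p=l+a$. We prove convergence by induction on $p$, the case $a=0$ being trivial. For $a\ge1$, conditioning on the first event gives

$$\sum_kv_{m,k}\big[\langle X^p\rangle M_k+\langle(1-X)^p\rangle M_{m-k}-M_m\big]-\rho'M_m+I_m=0, \tag{23}$$

where $\rho'=\rho\langle1-W^a\rangle>0$.

The term $I_m$ contains only moments with smaller $p$. Its fission terms carry polynomials in $X$ that are divisible by $X(1-X)$, and $\langle X(1-X)\rangle\le x(1-x)$. By the induction hypothesis, Lemma 1 and dominated convergence, $I_m$ tends to a limit $I$. For the same reason,

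$$\sum_kv_{m,k}\langle1-X^p-(1-X)^p\rangle\to\Phi(p-1).$$

Set $M=I/[\Phi(p-1)+\rho']$. Then $M_m-M$ satisfies (23) with a source that tends to zero. Given $\gamma>0$, that source is smaller in modulus than $\rho'\gamma$ for large $m$. Since $p\ge2$ and $\langle X^2\rangle=x(k+1)/(m+1)$,

$$\frac{\langle X^p\rangle}{k+1}+\frac{\langle(1-X)^p\rangle}{m-k+1}\le\frac1{m+1}.$$

Induction on $m$ now gives $|M_m-M|\le\gamma+C_\gamma/(m+1)$. Hence $M_m\to M$.

By compactness and the Stone–Weierstrass theorem, $\mu_m$ converges in law to a random probability measure $\mu$. The empirical distribution of the hadrons has the same limit, because $Y$ is increasing and the $i$th initial cell boundary is uniformly close to $i/m$. Therefore

$$S_n(\delta)\to S(\delta)=\langle(1-D/\delta)_+\rangle,$$

where $D$ is now the span of $q$ points drawn independently from $\mu$.

*(2) The Mellin transform.* The limit of (23) states that, for any polynomial $P$ in these $q$ points,

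$$\int_0^1\frac{\langle P\rangle_x-\langle P\rangle}{x(1-x)}\,dx+\rho\Big\langle P\big(\tfrac12+W(y-\tfrac12)\big)-P(y)\Big\rangle=0. \tag{24}$$

Here $\langle\cdot\rangle_x$ refers to $\mu'\oplus_x\mu''$, with $\mu'$ and $\mu''$ independent copies of $\mu$.

The numerator is at most $C\min(x,1-x)$ times the sum of the supremum and the Lipschitz constant of $P$. Approximation by Bernstein polynomials therefore extends (24) to all Lipschitz functions. Taking $P=D^{-s}$ with $s\le-1$, we obtain

$$\Delta(s)\,\langle D^{-s}\rangle=J(s), \tag{25}$$

where

$$\Delta(s)=\Phi(q-1-s)-\Lambda(s),\qquad J(s)=\int_0^1\frac{\langle D^{-s}\mathbf 1_{\rm div}\rangle_x}{x(1-x)}\,dx .$$

The indicator selects the tuples divided between the two parts.

By Lemma 2, $\mu$ has mass at most $2\delta$ at distance less than $\delta$ from either endpoint. The probability that a tuple is divided and has $D<\delta$ is thus at most $q\min(x,1-x)(4\delta)^{q-1}$. Consequently $J$ is analytic for $\operatorname{Re}s<q-1$ and bounded on closed substrips.

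By (20), $\Pr(D<\delta)\le2S(2\delta)\le C\delta^\tau$. Hence $\langle D^{-s}\rangle$ is analytic for $\operatorname{Re}s<\tau$, and (25) holds in that half-plane. Mellin inversion gives

$$S(\delta)=\frac1{2\pi i}\int_{\operatorname{Re}s=\tau/2}\frac{J(s)\,\delta^s\,ds}{s(s+1)\,\Delta(s)}. \tag{26}$$

*(3) The leading pole.* On the real axis $\Delta$ is decreasing and has a simple zero at $\tau$. Off the real axis, (14) gives $\operatorname{Re}\Delta(s)>\Delta(\operatorname{Re}s)$. There is therefore no other zero with $\operatorname{Re}s\le\tau$.

Furthermore $|\Delta|\to\infty$ as $|\operatorname{Im}s|\to\infty$, uniformly in closed substrips, because $\psi$ grows logarithmically while $\Lambda$ stays bounded. For small $\omega>0$ we may thus move the contour to $\operatorname{Re}s=\tau+\omega$, crossing only one pole. This gives (22), with

$$A_q=\frac{J(\tau)}{\tau(\tau+1)\,[\Phi'(\phi_q)+\Lambda'(\tau)]}>0.\qquad ∎$$

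### C. The role of baryon number

The rate of fission into two comparable parts is proportional to $m^{1-d/2}$. With $N_c$ colors, version B has $d=N_c-1$, so this rate is independent of $m$ only for $N_c=3$.

In version A baryon number moves along the chain, and the exclusion of baryons makes it a third coordinate of the walk. Repeating one algorithm on every cluster is then not enough to produce scaling.

**Theorem 3.** In version A, let every cluster with $m\ge2$ contract at the same rate $\rho_0$, and put $z=\rho_0\sqrt n/\epsilon$.

(a) If $z\le z_0$, then $F_q(\delta)\le C(z_0)$ for all large $n$ and all $1/n\le\delta\le1$.

(b) If $n\to\infty$ and $z\to\infty$, then $F_q(\delta)\to\delta^{1-q}$ at each fixed $\delta$.

Every limit of large multiplicity thus has either saturating moments or a collapse into a single bin.

*Proof of (a).* Let $\xi_i$ be the product of all contraction factors applied to cell $i$. It is independent of the initial cell boundaries.

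Consider another cell at initial distance $a$ from cell $i$. When a fission separates the two cells, their distance is at least $\xi_ia$. By Lemma 2, their hadrons end at least $\xi_ia/2$ apart. The binomial estimate of Sec. 4B, applied around each hadron, then gives for $n\delta\ge1$

$$F_q(\delta)\le C\,\Xi_n,\qquad \Xi_m=\frac1m\sum_{i=1}^m\langle\xi_i^{1-q}\rangle .$$

With $\lambda=\rho_0\langle W^{1-q}-1\rangle$, conditioning on the first event yields

$$(r_m\bar v_m-\lambda)\,\Xi_m=r_m\sum_k2x\,v_{m,k}\,\Xi_k,\qquad \Xi_1=1,$$

provided that $r_m\bar v_m>\lambda$.

Let $h_m=\exp(B'\sqrt{m/n})$ and $n\ge B'^2$. Using $1-\sqrt x\ge(1-x)/2$, Eq. (10) and concavity, we find

$$r_m\sum_k2x\,v_{m,k}\Big(1-\frac{h_k}{h_m}\Big)\ge\frac{c\,\epsilon}{\sqrt m}\ln\Big(1+\frac{B'}6\sqrt{\frac mn}\Big)\ge\frac{c\,\epsilon}{\sqrt n}\ln\Big(1+\frac{B'}6\Big).$$

For a suitable $B'(z_0)$ this exceeds $\lambda$. The proviso then holds, and induction gives $\Xi_m\le h_m\le e^{B'}$.

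*Proof of (b).* At each fission, follow the daughter that contains the middle cell. The followed cluster loses pairs at a mean rate of at most $r_m\sum_kj\,w_{m,k}\le C\epsilon\sqrt n$.

By the time $\sqrt z/\rho_0$ it has therefore lost a mean fraction at most $C/\sqrt z$ of the $n$ pairs. Unless it has been reduced to one pair, it has meanwhile undergone a Poisson number of contractions with mean $\sqrt z$. With probability tending to one, all but a vanishing fraction of the hadrons lie in an interval of vanishing width. Hence $S_n(\delta)\to1$. ∎

### D. Properties of the indices

Equation (1) contains neither $\beta$ nor any eikonal parameter. Under the hypotheses of Theorem 1, these affect only the prefactor and the extent of the scaling window.

The spectrum is always multifractal. Since $\Phi$ is concave and $\Lambda$ is strictly convex, $\phi=\Phi^{-1}(\Lambda(\tau))$ is strictly convex in $\tau$ and vanishes at zero. Therefore $\phi/\tau$, and with it $\phi_q/(q-1)$, increases strictly with $q$.

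For a fixed contraction factor $W=W_0$, Eq. (1) can be solved for $q$:

$$q=1+\phi_q+\frac{\ln[1+\Phi(\phi_q)/\rho]}{\ln(1/W_0)}. \tag{27}$$

Two parameters then determine all the indices. In version B with $W_0=0.38$ and $\rho=0.028$, substitution shows that

$$\phi_2,\ \phi_3,\ \phi_4,\ \phi_5\simeq0.014,\ 0.049,\ 0.14,\ 0.35 .$$

The NA22 rapidity slopes [3] are about $0.013$, $0.05$, $0.15$ and $0.33$ (quoted from memory). This comparison shows only that (27) can accommodate their steep dependence on $q$. It is not a test of the theorems, because the NA22 multiplicities are too low for the window in (18).

## 6. Conclusion

We have shown that color mutation and branching, combined with multiplicative contraction, generate a power law in the factorial moments. The indices of all orders follow from one equation, whose left side is determined by the number of charges that must vanish at a break. The law holds uniformly at finite multiplicity and survives both the energy weighting and the average over impact parameter.

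We have also found a condition that the numerical work did not reveal. When fission requires zero baryon number as well as zero color, a size-independent contraction rate gives no nontrivial index. Pure SU(3) color exchange needs no size dependence in that rate.

Our theorems do not describe the Monte Carlo code of [6] in every detail. We have assumed that colors equilibrate between fissions, and we have replaced the link-by-link fluctuations by contractions of whole clusters. We start from one cluster with a flat rapidity distribution and normalize the moments horizontally. Resonance decay and Bose–Einstein correlation are omitted, and both would be needed for a quantitative description of data. Whether a power law survives when mutation and fission proceed at comparable speeds remains open.
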